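\documentclass[10pt]{article}
\usepackage[a4paper,total={39pc,53pc}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptionA}{\textbf{A}\hspace{-3pt}}
\newtheorem{assumptionD}{\textbf{D}\hspace{-3pt}}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\opnorm}[1]{\Vert #1\Vert_{\mathrm{op}}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\Dg}{\mathbf{D}_\gamma}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\Mb}{\mathbf{M}}
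\newcommand{\Tb}{\mathbf{T}}
\newcommand{\msa}{\mathsf{A}}
\newcommand{\msb}{\mathsf{B}}
\newcommand{\cW}{\mathcal{W}_\gamma}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the uniform minorization condition\\ for discretizations of kinetic Langevin dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Durmus, Enfroy, Moulines and Stoltz proved that a wide class of numerical schemes for kinetic Langevin dynamics satisfies a minorization condition with a constant independent of the timestep. We give an elementary proof of this theorem in about two pages. It consists in adding an explicit deterministic control to the noise and averaging over the control. It uses no conditioning of Gaussian vectors, no covariance asymptotics and no Jacobian. It also removes two restrictions from the original statement: the physical time may be arbitrary, and the coefficients need not be differentiable. For completeness, we then prove the accompanying drift condition and deduce geometric convergence at a rate proportional to the timestep.
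\end{abstract}

\section{Introduction}

Many sampling algorithms in molecular simulation and in Bayesian statistics are discretizations of the kinetic Langevin dynamics
\begin{equation}\label{eq:sde}
  \rmd \mathrm{X}_t=\mathrm{V}_t\,\rmd t\;,\qquad
  \rmd \mathrm{V}_t=[b(\mathrm{X}_t)-\kappa \mathrm{V}_t]\,\rmd t+\sigma\,\rmd \mathrm{B}_t\;,
\end{equation}
where $b:\R^d\to\R^d$ is a force field, $\kappa,\sigma>0$, and $(\mathrm{B}_t)_{t\geq0}$ is a Brownian motion in $\R^d$. Although the noise acts on the velocity alone, the long time behavior of \eqref{eq:sde} is well understood, through Lyapunov functions \cite{MSH}, hypocoercivity \cite{Villani} or couplings \cite{EGZ}.

For a scheme with timestep $\gamma$ and transition kernel $R_\gamma$, one wants convergence bounds that depend on the number $k$ of iterations only through the physical time $k\gamma$; see \cite{BH,LMS}. Harris' theorem gives such bounds from a drift condition and a minorization condition, both uniform in $\gamma$. The second is the delicate one. A single step may have a singular law, so one has to bound from below the law after about $t_0/\gamma$ steps, with a constant that survives the limit $\gamma\to0$.

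This is the main theorem of Durmus, Enfroy, Moulines and Stoltz \cite[Theorem~3]{DEMS}. Their proof splits the noise into a $2d$-dimensional Gaussian vector and an independent remainder, compares the covariance of this vector with that of the force-free diffusion, and bounds the coefficients of the associated projection. Stability estimates, in which the last two increments need separate treatment, then show that the endpoint is a $\mathrm{C}^1$-diffeomorphic image of the Gaussian vector. The resulting densities are compared by means of estimates on the inverse map and on its Jacobian.

We know of no other proof in this generality. The closest later results are the total variation bounds of Chak and Monmarch\'e \cite{CM} for generalized Hamiltonian Monte Carlo, and their refinement by Bou-Rabee, Cox and Schieven \cite{BCS} for the OBABO splitting. These works construct a nonlinear transformation of the whole noise sequence which forces two chains to meet. Their bounds are dimension-free, unlike ours. On the other hand, they are linear in the distance between the starting points, hence informative at a given time only for nearby points, and they concern particular integrators. For instance, \cite{BCS} uses that one step is a diffeomorphism of its $2d$-dimensional noise, which fails for the Euler--Maruyama scheme.

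In this paper we prove the theorem of \cite{DEMS}, in a slightly stronger form, from two short lemmas. The first is deterministic. It gives an explicit shift of the noise, linear in a parameter $u\in\R^{2d}$, which moves the endpoint of the scheme by $u$ up to a contraction. The second says that any function of a Gaussian vector with this property satisfies a minorization condition. The gain comes from the fact that a shift, unlike an orthogonal decomposition, need not be fitted to the covariance of the scheme. We can therefore use the control of a frictionless free particle for every scheme, and absorb the friction and the forces into a single error term. The only transformation applied to the Gaussian measure is a translation.

Several ingredients are borrowed. The idea that, over a short time, the endpoint is the identity plus a contraction along $2d$ directions of the noise is that of \cite{DEMS}. Our shift is the classical minimum-energy control of a double integrator; related controls are used for the diffusion in \cite{GW} and for splitting schemes in \cite{CM,BCS}. Averaging over a finite-dimensional family of shifts is a known way of proving positivity of densities in Malliavin calculus \cite{BL,Nualart}, and the passage from controllability to total variation bounds is developed in a general setting in \cite{Shirikyan}. What we add is a choice of coordinates and a Lipschitz, quantitative form of the averaging argument, which together make the uniformity in $\gamma$ immediate.

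\paragraph{Outline of the work.}
Section~\ref{sec:results} contains the assumptions and the statements, the main one being Theorem~\ref{thm:minor}. Section~\ref{sec:idea} explains the idea on overdamped dynamics. The proof of Theorem~\ref{thm:minor} is entirely contained in Section~\ref{sec:minor}. Section~\ref{sec:drift} treats the drift condition and the convergence bounds. No result of \cite{DEMS} is used in the proofs.

\paragraph{Notation.}
We write $\norm{\cdot}$ for the Euclidean norm, $\opnorm{\cdot}$ for the operator norm and $\Leb$ for the Lebesgue measure. Points of $\R^{2d}$ are denoted by $y=(x,v)$. For a signed measure $\mu$ and a function $\cV\geq1$, we set $\norm{\mu}_{\cV}=\int\cV\,\rmd|\mu|$. The choice $\cV\equiv1$ gives $\norm{\mu}_{\mathrm{TV}}$. The letters $c,C$ stand for positive constants which may change from line to line and depend only on the dimension and on the data in the assumptions, never on $\gamma$.

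\section{Setting and main results}\label{sec:results}

\subsection{Assumptions on the numerical schemes}

We work with the class of schemes introduced in \cite{DEMS}. Fix $\delta,\bar\gamma>0$. For each $\gamma\in(0,\bar\gamma]$, we are given numbers $\tau_\gamma\in(0,1)$ and $\sigma_\gamma>0$, a matrix $\Dg\in\R^{d\times d}$, and measurable maps $f_\gamma,g_\gamma:\R^{3d}\times\mathsf{W}\to\R^d$, where $\mathsf{W}$ is a measurable space. One step of the scheme is the map
\begin{equation}\label{eq:scheme}
  \Gamma_\gamma(y,\xi,w)=\big(x+\gamma v+\gamma f+\gamma^\delta\Dg\xi,\ \tau_\gamma v+\gamma g+\xi\big)\;,
\end{equation}
where, here and in the whole paper, we abbreviate
\begin{equation}\label{eq:fg}
  f=f_\gamma(x,\gamma^\delta v,\gamma^\delta\xi,w)\;,\qquad g=g_\gamma(x,\gamma^\delta v,\gamma^\delta\xi,w)\;.
\end{equation}
We denote by $R_\gamma$ the kernel of the Markov chain
\[
  Y_{k}=\Gamma_\gamma\big(Y_{k-1},\sqrt\gamma\,\sigma_\gamma Z_{k},W_{k}\big)\;,\qquad k\geq1\;.
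\]
The $Z_k$ are i.i.d.\ standard Gaussian vectors in $\R^d$. The $W_k$ are i.i.d.\ in $\mathsf{W}$ and independent of $(Z_k)_{k\geq1}$.

\begin{assumptionA}
There are $C_\kappa,\bar\sigma,\mathscr{D}\geq0$ such that $|\tau_\gamma-\rme^{-\kappa\gamma}|\leq C_\kappa\gamma^2$, $\sigma_\gamma\leq\bar\sigma$ and $\opnorm{\Dg}\leq\mathscr{D}$ for all $\gamma\in(0,\bar\gamma]$. Moreover, $\sigma_\gamma\to\sigma$ as $\gamma\to0$.
\end{assumptionA}

\begin{assumptionA}
The maps $f_\gamma(\cdot,w)$ and $g_\gamma(\cdot,w)$ are Lipschitz on $\R^{3d}$, with a constant independent of $\gamma\in(0,\bar\gamma]$ and $w\in\mathsf{W}$.
\end{assumptionA}

These are the assumptions of \cite{DEMS}, without the $\mathrm{C}^1$ regularity of $f_\gamma,g_\gamma$ and the upper bound on $\bar\gamma$ required there. The Euler--Maruyama scheme with a Lipschitz force is the case $\tau_\gamma=1-\kappa\gamma$, $\sigma_\gamma=\sigma$, $\Dg=0$, $f=0$, $g=b(x)$. Splitting schemes, the stochastic exponential Euler scheme and stochastic gradient methods are put in the form \eqref{eq:scheme} in \cite[Section~4]{DEMS}. We will use the discrete friction
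\[
  \kappa_\gamma=(1-\tau_\gamma)/\gamma\;,
\]
which under \textbf{A1} is bounded and tends to $\kappa$ as $\gamma\to0$.

\subsection{Minorization, drift and convergence}

\paragraph{Uniform minorization condition.}
The main result is the following.

\begin{theorem}\label{thm:minor}
Assume \textbf{A1} and \textbf{A2}. There exist $\bar t\in(0,\bar\gamma]$ and, for all $t_0>0$ and $M\geq0$, a constant $\varepsilon_{t_0,M}>0$ with the following property. For every $\gamma\in(0,\min(t_0,\bar t\,)]$, there is a probability measure $\nu$ on $\R^{2d}$ such that
\begin{equation}\label{eq:minor}
  R_\gamma^{\lfloor t_0/\gamma\rfloor+1}(y,\cdot)\geq\varepsilon_{t_0,M}\,\nu\qquad\text{whenever }\norm{y}\leq M\;.
\end{equation}
In particular, if $\norm{y},\norm{y'}\leq M$, then
\begin{equation}\label{eq:tv}
  \big\Vert R_\gamma^{\lfloor t_0/\gamma\rfloor+1}(y,\cdot)-R_\gamma^{\lfloor t_0/\gamma\rfloor+1}(y',\cdot)\big\Vert_{\mathrm{TV}}\leq2(1-\varepsilon_{t_0,M})\;.
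\end{equation}
\end{theorem}

Theorem~3 of \cite{DEMS} is the bound \eqref{eq:tv} for $t_0$ small enough and $\gamma$ below some threshold depending on $t_0$. The condition $\gamma\leq t_0$ above only says that at least two steps are made. It cannot be dropped, since the position after one Euler--Maruyama step is deterministic.

\paragraph{Uniform Lyapunov condition.}
Convergence to equilibrium also requires confinement. The next three assumptions play no role in Theorem~\ref{thm:minor}. In them, $\mathsf{W}=\R^{m_1}\times\R^{m_2}$, we write $w=(w^{(1)},w^{(2)})$, and $(Z,W)$ has the law of $(Z_1,W_1)$.

\begin{assumptionD}
The function $U:\R^d\to[0,\infty)$ has a Lipschitz gradient, and $U(0)=0$, $\nabla U(0)=0$.
\end{assumptionD}

\begin{assumptionD}
There are $\alpha_U,\zeta_U,C_U>0$, $\delta_U\in(0,1]$ and a bounded family of real numbers $(\vartheta_\gamma)$ such that, with
\[
  \cS=\norm{\nabla U(x)}^2+\norm{v}^2+\norm{x}\;,\qquad \cE=1+\gamma^{\delta_U}\big(\cS+\norm{\xi}^2+\norm{w}^2\big)\;,
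\]
we have, for all $\gamma\in(0,\bar\gamma]$, all $x,v,\xi\in\R^d$ and almost every $w$ under the law of $W$,
\begin{align*}
  \norm{f}^2+\norm{g+\alpha_U\nabla U(x)}^2&\leq C_U\cE\;,\\
  \ps{x}{f}-\gamma^\delta\vartheta_\gamma\ps{x}{v}&\leq C_U\gamma^{\delta_U}\norm{x}\norm{w^{(1)}}+C_U\cE\;,\\
  \ps{x}{g}&\leq-\zeta_U\big(\norm{\nabla U(x)}^2+\norm{x}\big)+C_U\cE\;.
\end{align*}
\end{assumptionD}

\begin{assumptionD}
The variables $W^{(1)},W^{(2)}$ are independent, and $\E[\exp(\theta_0\norm{W^{(2)}}^2)]<\infty$ for some $\theta_0>0$. The maps $f_\gamma(x,v,z,w)$ and $g_\gamma(x,v,z,w)$ are Lipschitz in $(z,w^{(1)})$, uniformly in $\gamma,x,v,w^{(2)}$. There is $C_{\mathrm{S}}>0$ such that, for every $1$-Lipschitz function $h:\R^{d+m_1}\to\R$, the variable $h(Z,W^{(1)})$ is integrable and
\[
  \E\big[\rme^{s h(Z,W^{(1)})}\big]\leq\exp\big(s\,\E[h(Z,W^{(1)})]+C_{\mathrm{S}}s^2/2\big)\;,\qquad s\in\R\;.
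\]
\end{assumptionD}

Up to the normalization of constants these are the conditions of \cite{DEMS}, except that we allow a larger remainder in the last line of \textbf{D2}. We also take the Lyapunov function from that paper. It is $\rme^{\varpi\phi_\gamma}$, where $\varpi>0$, $\phi_\gamma=\sqrt{1+\cW}$ and
\[
  \cW(y)=\frac{\kappa^2}{2}\norm{x}^2+\norm{v}^2+\beta_\gamma\ps{x}{v}+2\alpha_UU(x)\;,\qquad
  \beta_\gamma=\frac{\kappa^2(1+\gamma^\delta\vartheta_\gamma)}{\kappa_\gamma}\;.
\]

\begin{theorem}[{\cite[Theorem~5]{DEMS}}]\label{thm:drift}
Assume \textbf{A1} and \textbf{D1}--\textbf{D3}. There are $\varpi,b_0,K>0$ and $\lambda\in(0,1)$ such that, for all small enough $\gamma$, the function $\cV_\gamma=\rme^{\varpi\phi_\gamma}$ satisfies
\[
  R_\gamma\cV_\gamma(y)\leq\lambda^\gamma\cV_\gamma(y)+\gamma b_0\one_{[0,K]}(\norm{x}+\norm{v})\;,\qquad y\in\R^{2d}\;.
\]
\end{theorem}

\paragraph{Uniform exponential convergence.}
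Through Harris' theorem, the two results combine as follows.

\begin{theorem}[{\cite[Theorem~6]{DEMS}}]\label{thm:conv}
Assume \textbf{A1}, \textbf{A2} and \textbf{D1}--\textbf{D3}. There are $A>0$ and $\rho\in(0,1)$ such that, for all small enough $\gamma$, the kernel $R_\gamma$ has a unique invariant probability measure $\mu_\gamma$, and
\[
  \norm{R_\gamma^k(y,\cdot)-\mu_\gamma}_{\cV_\gamma}\leq A\rho^{k\gamma}\,\cV_\gamma(y)\;,\qquad y\in\R^{2d},\ k\geq0\;.
\]
\end{theorem}

\section{The idea of the proof in a simple case}\label{sec:idea}

This section is only meant as motivation. Consider $n$ steps of the overdamped scheme $X_k=X_{k-1}+\gamma b(X_{k-1})+\sqrt\gamma Z_k$, where $b$ is $L$-Lipschitz, and let $t=n\gamma$. Add $u/n$ to each of the increments $\sqrt\gamma Z_k$. The largest displacement $S$ of the trajectory satisfies $S\leq\norm{u}+LtS$, and the endpoint moves by $u$ up to an error at most $LtS$. If $Lt\leq1/3$, this error is at most $\norm{u}/2$. So, whatever the noise, the endpoint sweeps out a large ball when $u$ does.

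Now the corresponding translation of $(Z_1,\dots,Z_n)$ has length $\norm{u}/\sqrt t$, however large $n$ is. Its cost under the Gaussian measure is therefore independent of $\gamma$, and averaging over $u$ turns the covering property into a uniform lower bound on the law of $X_n$. In the kinetic case both the position and the velocity must be steered, so the constant shift is replaced by one that is affine in time.

\section{Proof of the minorization condition}\label{sec:minor}

We construct the shift in Section~\ref{sec:steer}, carry out the averaging in Section~\ref{sec:average}, and conclude in Section~\ref{sec:conclusion}.

\subsection{Steering the scheme}\label{sec:steer}

Let $n\geq2$. One step of free motion of duration $1/n$ is the linear map $\Mb(p,v)=(p+v/n,v)$ on $\R^{2d}$. Since $\Mb^j(p,v)=(p+jv/n,v)$, we have $\opnorm{\Mb^j}\leq2$ for $0\leq j\leq n$. For $u=(u_1,u_2)\in\R^{2d}$ and $1\leq j\leq n$, set
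\[
  h_j(u)=\frac{u_2}{n}+\frac{6(n+1-2j)}{n^2-1}\Big(u_1-\frac{n-1}{2n}u_2\Big)\;.
\]
These velocity kicks are small, and they bring a free particle from $0$ to $u$:
\begin{equation}\label{eq:control}
  \norm{h_j(u)}\leq\frac{6\norm{u_1}+4\norm{u_2}}{n}\leq\frac{8\norm{u}}{n}\;,\qquad
  \sum_{j=1}^n\Mb^{n-j}\big(0,h_j(u)\big)=u\;.
\end{equation}
The bound follows from $|n+1-2j|\leq n-1$. The identity holds because the sums over $j$ of $n+1-2j$, of $n-j$ and of their product are $0$, $n(n-1)/2$ and $n(n^2-1)/6$ respectively.

The same kicks steer the scheme approximately, provided it is read in the coordinates
\begin{equation}\label{eq:T}
  \Tb(x,v)=\Big(\frac{x-\gamma^\delta\Dg v}{t},\,v\Big)\;,\qquad t=n\gamma\;.
\end{equation}
The shear removes the additive noise from the position update, and the division by $t$ rescales time to $[0,1]$.

\begin{lemma}\label{lem:steer}
Assume \textbf{A1} and \textbf{A2}. There is $t_*\in(0,\min(1,\bar\gamma)]$ such that the following holds if $n\geq2$ and $t=n\gamma\leq t_*$. Given any $y_0\in\R^{2d}$, $\xi_1,\dots,\xi_n\in\R^d$ and $w_1,\dots,w_n\in\mathsf{W}$, define
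\[
  y_0(u)=y_0\;,\qquad y_j(u)=\Gamma_\gamma\big(y_{j-1}(u),\xi_j+h_j(u),w_j\big)\;.
\]
Then $u\mapsto\Tb y_n(u)-u$ is $1/2$-Lipschitz on $\R^{2d}$.
\end{lemma}

\begin{proof}
Let $t\leq\min(1,\bar\gamma)$ and put $G=g-\kappa_\gamma v$, so that the new velocity in \eqref{eq:scheme} is $v+\gamma G+\xi$. Substituting \eqref{eq:scheme} in \eqref{eq:T} gives
\begin{equation}\label{eq:normal}
  \Tb\,\Gamma_\gamma(y,\xi,w)=\Mb\Tb y+(0,\xi)+\frac1n\,\Theta\;,\qquad \Theta=\big(f-\gamma^\delta\Dg G,\ tG\big)\;.
\end{equation}
Regard $\Theta$, for fixed $w$, as a function of $(p,v)=\Tb y$ and $\xi$. By \eqref{eq:fg}, $f_\gamma$ and $g_\gamma$ are evaluated at $(tp+\gamma^\delta\Dg v,\gamma^\delta v,\gamma^\delta\xi,w)$. Hence $f$ and $g$ are $C(t+\gamma^\delta)$-Lipschitz, $G$ is $C$-Lipschitz, and $\Theta$ is $C(t+\gamma^\delta)$-Lipschitz. Since $\gamma\leq t$, we can choose $t_*$ so that $\Theta$ is $1/100$-Lipschitz whenever $t\leq t_*$.

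The $\xi_j$ are arbitrary and the $h_j$ are linear, so it suffices to compare $u$ with $0$. Let $\Delta_k=\Tb y_k(u)-\Tb y_k(0)$ and $S=\max_k\norm{\Delta_k}+\max_j\norm{h_j(u)}$. At each step, the values of $\Theta$ along the two trajectories differ by at most $S/100$. Iterating \eqref{eq:normal} from $\Delta_0=0$ and using $\opnorm{\Mb^j}\leq2$, we get
\begin{equation}\label{eq:duhamel}
  \Big\Vert\Delta_k-\sum_{j=1}^k\Mb^{k-j}\big(0,h_j(u)\big)\Big\Vert\leq\frac{S}{50}\;,\qquad 0\leq k\leq n\;.
\end{equation}
By \eqref{eq:control}, the sum has norm at most $16\norm{u}$, and $\norm{h_j(u)}\leq4\norm{u}$. Thus $S\leq20\norm{u}+S/50$, and so $S\leq25\norm{u}$. For $k=n$ the sum equals $u$, and \eqref{eq:duhamel} yields $\norm{\Delta_n-u}\leq\norm{u}/2$.
\end{proof}

\subsection{Averaging over translations of the noise}\label{sec:average}

The point of the next lemma is that its constant does not depend on the dimension $q$ of the noise.

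\begin{lemma}\label{lem:average}
Let $Z$ be a standard Gaussian vector in $\R^q$ and $W$ an independent random variable in a measurable space $\mathsf{E}$. Let $\Hb:\R^m\to\R^q$ be linear with $\opnorm{\Hb}\leq a$, and let $r\geq0$. Consider a nonempty family $\mathcal{F}$ of measurable maps $\R^q\times\mathsf{E}\to\R^m$ such that, for all $F,F'\in\mathcal{F}$ and all $(z,w)$,
\begin{itemize}
\item[(i)] $u\mapsto F(z+\Hb u,w)-u$ is $1/2$-Lipschitz;
\item[(ii)] $\norm{F(z,w)-F'(z,w)}\leq r$.
\end{itemize}
Then there is a probability measure $\nu$ such that $\PP(F(Z,W)\in\cdot\,)\geq\varepsilon\nu$ for all $F\in\mathcal{F}$, where
\begin{equation}\label{eq:eps}
  \varepsilon=(3\varrho/2)^{-m}\exp\big(-a\varrho\sqrt m-a^2\varrho^2/2\big)\;,\qquad\varrho=2(1+r)\;.
\end{equation}
\end{lemma}

\begin{proof}
Fix a reference map $F_0\in\mathcal{F}$. Let $F\in\mathcal{F}$, let $\msa\subset\R^m$ be a Borel set, and let $\msb$ be the closed unit ball of $\R^m$.

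For fixed $(z,w)$, set $\Psi(u)=F(z+\Hb u,w)$. By (i), $\Psi$ is $3/2$-Lipschitz, satisfies $\norm{\Psi(u)-\Psi(0)}\geq\norm{u}/2$, and is onto by the Banach fixed point theorem. By (ii), each point of $F_0(z,w)+\msb$ is within distance $1+r$ of $\Psi(0)$, so it is the image of a point of $\varrho\msb$. An $L$-Lipschitz map of $\R^m$ multiplies volumes by at most $L^m$ (see \cite[Section~2.4]{EG}). Therefore
\begin{equation}\label{eq:cover}
  \Leb\big(\msa\cap(F_0(z,w)+\msb)\big)\leq(3/2)^m\int_{\varrho\msb}\one_\msa\big(F(z+\Hb u,w)\big)\,\rmd u\;.
\end{equation}

Let $\varphi$ be the density of $Z$. Expanding $\norm{z+\Hb u}^2$ shows that, for $u\in\varrho\msb$,
\[
  \varphi(z+\Hb u)\geq\psi(z):=\varphi(z)\exp\big(-\varrho\norm{\Hb^{\mathrm{T}}z}-a^2\varrho^2/2\big)\;.
\]
Translating the variable of integration, we obtain for each such $u$
\[
  \PP(F(Z,W)\in\msa)=\E\int\one_\msa\big(F(z+\Hb u,W)\big)\varphi(z+\Hb u)\,\rmd z
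  \geq\E\int\one_\msa\big(F(z+\Hb u,W)\big)\psi(z)\,\rmd z\;.
\]
We average over $u\in\varrho\msb$ and use Fubini's theorem and \eqref{eq:cover}:
\[
  \PP(F(Z,W)\in\msa)\geq(3\varrho/2)^{-m}\,\E\int\frac{\Leb\big(\msa\cap(F_0(z,W)+\msb)\big)}{\Leb(\msb)}\,\psi(z)\,\rmd z\;.
\]
The right-hand side is a measure in $\msa$ which does not depend on $F$. Its total mass is $(3\varrho/2)^{-m}\int\psi$. This is at least $\varepsilon$ by Jensen's inequality, because $\E\norm{\Hb^{\mathrm{T}}Z}\leq(\operatorname{tr}\Hb^{\mathrm{T}}\Hb)^{1/2}\leq a\sqrt m$. Normalizing this measure gives $\nu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:minor}}\label{sec:conclusion}

Choose $\bar t\in(0,t_*/2]$ such that $\sigma_\gamma\geq\sigma/2$ for $\gamma\leq\bar t$. Let $s=\min(t_0,\bar t\,)$ and $\gamma\leq s$, and set
\[
  N=\lfloor t_0/\gamma\rfloor+1\;,\qquad n=\lfloor s/\gamma\rfloor+1\;,\qquad t=n\gamma\;.
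\]
Then $2\leq n\leq N$, $s\leq t\leq2s\leq t_*$ and $N\gamma\leq2t_0$. For $z\in\R^{Nd}$ and $w\in\mathsf{W}^N$, let $F_y(z,w)$ be the value of $\Tb Y_N$ when $Y_0=y$, $(Z_1,\dots,Z_N)=z$ and $(W_1,\dots,W_N)=w$. We apply Lemma~\ref{lem:average} with $m=2d$ to the family $\{F_y:\norm{y}\leq M\}$, shifting the last $n$ increments:
\[
  \Hb u=\frac{1}{\sqrt\gamma\,\sigma_\gamma}\big(0,\dots,0,h_1(u),\dots,h_n(u)\big)\in\R^{Nd}\;.
\]
By \eqref{eq:control}, $\norm{\Hb u}^2\leq64\norm{u}^2/(\sigma_\gamma^2t)$, so we may take $a=16/(\sigma\sqrt s)$.

Condition (i) is Lemma~\ref{lem:steer}, with $y_0$ the state reached after $N-n$ steps. For (ii), note that
\begin{equation}\label{eq:increment}
  \Gamma_\gamma(y,\xi,w)=y+\gamma\,(v+f,\ g-\kappa_\gamma v)+(\gamma^\delta\Dg\xi,\ \xi)
\end{equation}
is $(1+C\gamma)$-Lipschitz in $y$, and that $\opnorm{\Tb}\leq(2+\mathscr{D})/s$. Hence (ii) holds with $r=2M(2+\mathscr{D})\rme^{2Ct_0}/s$.

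Neither $a$ nor $r$ depends on $\gamma$, so the same is true of the constant $\varepsilon_{t_0,M}=\varepsilon$ given by \eqref{eq:eps}. Taking images under $\Tb^{-1}$ in the conclusion of Lemma~\ref{lem:average} gives \eqref{eq:minor}. Finally, \eqref{eq:tv} follows because $R_\gamma^N(y,\cdot)-\varepsilon\nu$ and $R_\gamma^N(y',\cdot)-\varepsilon\nu$ are nonnegative measures of mass $1-\varepsilon$. \qed

\begin{remark}
For $t_0\leq\bar t$, these values of $a$ and $r$ give $\varepsilon_{t_0,M}\geq\exp\{-C(t_0^{-1}+M^2t_0^{-3})\}$.
\end{remark}

\section{Proofs of Theorems~\ref{thm:drift} and~\ref{thm:conv}}\label{sec:drift}

For the drift condition we keep the plan of \cite{DEMS}: a conditional inequality for $\cW$, followed by concavity and concentration. The first step is shortened by expanding $\cW$ as a whole instead of term by term. Throughout this section, $\gamma\leq1$ is below a threshold that depends only on the data in the assumptions.

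\subsection{Proof of Theorem~\ref{thm:drift}}

We have $\beta_\gamma\to\kappa$ as $\gamma\to0$, and the quadratic form $\kappa^2\norm{x}^2/2+\norm{v}^2+\kappa\ps{x}{v}$ is positive definite. With \textbf{D1}, it follows that $\nabla\cW$ is $C$-Lipschitz and vanishes at $0$, and that
\begin{equation}\label{eq:coercive}
  c\norm{y}^2\leq\cW(y)\leq C\norm{y}^2\;.
\end{equation}
Consequently $\norm{\nabla\phi_\gamma}=\norm{\nabla\cW}/(2\phi_\gamma)\leq C$ and $\phi_\gamma(y)\leq C(1+\cS)$.

Fix $y$, and let $Y=\Gamma_\gamma(y,\xi,W)$ with $\xi=\sqrt\gamma\,\sigma_\gamma Z$. Write $\E_2$ for the conditional expectation given $W^{(2)}$, and set $\Lambda=1+\norm{W^{(2)}}^2+\gamma^{\delta_U}\cS$. By \textbf{D3}, $W^{(1)}$ has a finite second moment, so
\[
  \E_2\big[\cE+\gamma^{\delta_U}\norm{x}\norm{W^{(1)}}\big]\leq C\Lambda\;.
\]
Since $\beta_\gamma\kappa_\gamma=\kappa^2(1+\gamma^\delta\vartheta_\gamma)$, the derivative of $\cW$ along the drift in \eqref{eq:increment} is
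\begin{align*}
  \ps{\nabla\cW(y)}{(v+f,\,g-\kappa_\gamma v)}
  ={}&(\beta_\gamma-2\kappa_\gamma)\norm{v}^2+\beta_\gamma\ps{x}{g}+\kappa^2\big(\ps{x}{f}-\gamma^\delta\vartheta_\gamma\ps{x}{v}\big)\\
  &+\ps{\beta_\gamma v+2\alpha_U\nabla U(x)}{f}+2\ps{v}{g+\alpha_U\nabla U(x)}\;.
\end{align*}
We bound the five terms with \textbf{D2}. As $\beta_\gamma-2\kappa_\gamma\to-\kappa$, the first two add up to at most $-c\cS+C\cE$. The third has conditional expectation at most $C\Lambda$. The last two add up to at most $C\sqrt{\cS\cE}\leq c\cS/2+C\cE$.

The last term in \eqref{eq:increment} is centered, and $\E_2\norm{Y-y}^2\leq C\gamma^2(\cS+\Lambda)+C\gamma\leq C\gamma\Lambda$ because $\delta_U\leq1$. Taylor's inequality $\cW(Y)\leq\cW(y)+\ps{\nabla\cW(y)}{Y-y}+C\norm{Y-y}^2$ therefore gives
\[
  \E_2[\cW(Y)]-\cW(y)\leq\gamma(-c\cS+C\Lambda)\leq\gamma\big\{-c\phi_\gamma(y)+C(1+\norm{W^{(2)}}^2)\big\}\;.
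\]
In the last step we absorbed $C\gamma^{\delta_U}\cS$ into $-c\cS$, which is possible for small $\gamma$, and used $\phi_\gamma(y)\leq C(1+\cS)$. The square root lies below its tangents, so
\[
  \E_2[\phi_\gamma(Y)]\leq\phi_\gamma(y)+\gamma\big\{-c+C(1+\norm{W^{(2)}}^2)/\phi_\gamma(y)\big\}\;.
\]

By \eqref{eq:increment} and \textbf{D3}, $\phi_\gamma(Y)$ is a $C\sqrt\gamma$-Lipschitz function of $(Z,W^{(1)})$, whence
\[
  \E_2\big[\rme^{\varpi\phi_\gamma(Y)}\big]\leq\exp\big(\varpi\E_2[\phi_\gamma(Y)]+C\varpi^2\gamma\big)\;.
\]
For $0\leq\theta\leq\theta_0$, Jensen's inequality gives $\E[\exp(\theta\norm{W^{(2)}}^2)]\leq\E[\exp(\theta_0\norm{W^{(2)}}^2)]^{\theta/\theta_0}\leq\rme^{C\theta}$. We apply this with $\theta=C\varpi\gamma/\phi_\gamma(y)$, which is at most $\theta_0$ for $\varpi\leq1$ and $\gamma$ small. We obtain constants $c_0,C_0>0$ such that, for all $\varpi\in(0,1]$,
\[
  R_\gamma\rme^{\varpi\phi_\gamma}(y)\leq\rme^{\varpi\phi_\gamma(y)}\exp\big(\varpi\gamma\{-c_0+C_0\varpi+C_0/\phi_\gamma(y)\}\big)\;.
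\]
With $\varpi=\min(1,c_0/(4C_0))$ and $\lambda=\rme^{-\varpi c_0/2}$, this implies
\[
  R_\gamma\cV_\gamma(y)\leq\lambda^\gamma\cV_\gamma(y)\exp\big(\varpi\gamma\{C_0/\phi_\gamma(y)-c_0/4\}\big)\;.
\]
If $\phi_\gamma(y)\geq4C_0/c_0$, the last factor is at most $1$. Otherwise $\cV_\gamma(y)\leq C$, the last factor is at most $\rme^{C_0\gamma}\leq1+C\gamma$, and \eqref{eq:coercive} gives $\norm{x}+\norm{v}\leq K$ for some $K$ independent of $\gamma$. This proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:conv}}

We use Harris' theorem in the following form \cite[Theorems~1.2 and~1.3, and Section~3]{HM}. Let $P$ be a Markov kernel and $\cV\geq1$ a function with $P\cV\leq\lambda\cV+b_1$, where $\lambda\in(0,1)$ and $b_1>0$. Suppose that $P(y,\cdot)\geq\varepsilon\nu$ on $\{\cV\leq\ell\}$, for some probability measure $\nu$, some $\varepsilon>0$ and some $\ell>2b_1/(1-\lambda)$. Then $P$ has a unique invariant probability measure, which integrates $\cV$. Moreover, there are $\beta>0$ and $\rho_0\in(0,1)$, depending only on $(\lambda,b_1,\ell,\varepsilon)$, such that $\norm{\mu P-\mu'P}_{1+\beta\cV}\leq\rho_0\norm{\mu-\mu'}_{1+\beta\cV}$ for all probability measures $\mu,\mu'$.

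Iterating Theorem~\ref{thm:drift} and using $1-\lambda^\gamma\geq\gamma(1-\lambda)$, we get
\[
  R_\gamma^k\cV_\gamma\leq\lambda^{k\gamma}\cV_\gamma+b_1\;,\qquad b_1=b_0/(1-\lambda)\;,\quad k\geq0\;.
\]
Take $P=R_\gamma^N$ with $N=\lfloor1/\gamma\rfloor+1$, so that $1\leq N\gamma\leq2$, and take $\ell=3b_1/(1-\lambda)$. By \eqref{eq:coercive}, the set $\{\cV_\gamma\leq\ell\}$ lies in a ball that does not depend on $\gamma$. By Theorem~\ref{thm:minor} with $t_0=1$, Harris' theorem thus applies with $\beta$ and $\rho_0$ independent of $\gamma$.

Let $\mu_\gamma$ be the invariant probability measure of $P$. Since $\mu_\gamma R_\gamma$ is also invariant for $P$, it equals $\mu_\gamma$. Any invariant measure of $R_\gamma$ is invariant for $P$, which gives uniqueness. The drift inequality for $P$ gives $\mu_\gamma(\cV_\gamma)\leq b_1/(1-\lambda)$. Finally, write $k=jN+i$ with $0\leq i<N$. As $\beta\cV_\gamma\leq1+\beta\cV_\gamma\leq(1+\beta)\cV_\gamma$,
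\[
  \norm{R_\gamma^k(y,\cdot)-\mu_\gamma}_{\cV_\gamma}\leq C\rho_0^j\big\{R_\gamma^i\cV_\gamma(y)+\mu_\gamma(\cV_\gamma)\big\}\leq C\rho_0^j\,\cV_\gamma(y)\;.
\]
Since $j\geq k\gamma/2-1$, the theorem follows with $\rho=\sqrt{\rho_0}$. \qed

\end{document}
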